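\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\nd}{\nabla_\delta}
\newcommand{\Dd}{\Delta_\delta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
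\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Prandtl expansions for steady MHD]{Prandtl expansions for steady
electrically conducting fluids: non-Alfv\'enic boundary layers of any size and length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Prandtl expansion holds to every order for the two dimensional
steady MHD equations in $(0,L)\times\R_+$ above a perfectly conducting wall, moving
or at rest. The only structural assumption is that the tangential velocity and the
tangential magnetic field never have the same modulus. The length $L$ and the size of
the layer are arbitrary, the outer flow need not be a shear flow, and either field may
dominate. When the velocity dominates and the outer flow is a shear flow, we also solve
a boundary value problem with prescribed inflow and outflow data, uniquely near the
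expansion. The main tools are a symmetrization of the linearized system and a Carleman
estimate in the streamwise variable that is uniform in the Reynolds number.
\end{abstract}
\maketitle

\section{Introduction}
We study the limit $\ep\to0$ in the steady incompressible MHD system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\bU\cdot\nabla\bU-\bB\cdot\nabla\bB+\nabla P=\nu\ep\Delta\bU,\\
&\bU\cdot\nabla\bB-\bB\cdot\nabla\bU=\kappa\ep\Delta\bB,\qquad \dv\bU=\dv\bB=0,
\end{aligned}\right.
\end{equation}
for $(x,Y)\in\Omega=(0,L)\times(0,\infty)$. The velocity is $\bU=(U,V)$, the magnetic
field is $\bB=(H,G)$, and $\nu,\kappa>0$ are fixed. The wall is a perfect conductor
sliding with a speed $u_b\in\R$, which may be zero:
\begin{equation}\label{bc}
(U,V,\p_YH,G)|_{Y=0}=(u_b,0,0,0).
\end{equation}
With $\nabla^\perp=(\p_Y,-\p_x)$, $\bU=\nabla^\perp\Phi$ and $\bB=\nabla^\perp\Psi$,
this problem becomes
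\begin{equation}\label{sf}
\left\{\begin{aligned}
&\cN_1:=\bU\cdot\nabla\Delta\Phi-\bB\cdot\nabla\Delta\Psi-\nu\ep\Delta^2\Phi=0,\\
&\cN_2:=\bU\cdot\nabla\Psi-\kappa\ep\Delta\Psi=0,\qquad
(\Phi,\Psi,\Phi_Y)|_{Y=0}=(0,0,u_b).
\end{aligned}\right.
\end{equation}
The condition $\p_YH=0$ is the restriction of $\cN_2=0$ to the wall.

Put $\delta=\sqrt\ep$ and let $y=Y/\delta$ be the fast variable. Let
$H^\infty=\bigcap_kH^k$. Let $\cE$ be the set of smooth functions on
$[0,L]\times[0,\infty)$ all of whose derivatives are $O(e^{-\sigma y})$, with
$\sigma>0$ depending on the function. The leading order of Prandtl's ansatz consists of
two given objects.

\smallskip\noindent\textbf{(H1)} \emph{An ideal flow.} The fields
$(u_e,v_e)=\nabla^\perp\Phi_e^0$ and $(h_e,g_e)=\nabla^\perp\Psi_e^0$ are bounded, have
gradients in $H^\infty(\Omega)$, and solve \eqref{mhd} with $\ep=0$. Moreover
$\Phi_e^0=\Psi_e^0=0$ on the wall.

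\smallskip\noindent\textbf{(H2)} \emph{A boundary layer.} The functions
$u_p^0=\bar u-u_e(x,0)$ and $h_p^0=\bar h-h_e(x,0)$ belong to $\cE$, and with
$(\bar v,\bar g)=-\int_0^y(\bar u_x,\bar h_x)$,
\begin{equation}\label{bl}
\left\{\begin{aligned}
&\bar u\bar u_x+\bar v\bar u_y-\bar h\bar h_x-\bar g\bar h_y-\nu\bar u_{yy}
=(u_e\p_xu_e-h_e\p_xh_e)(x,0),\\
&\bar v\bar h-\bar u\bar g=\kappa\bar h_y,\qquad \bar u(x,0)=u_b .
\end{aligned}\right.
\end{equation}
The second equation is the usual induction equation of the layer, integrated from the
wall. Our only structural assumption is the following.

\smallskip\noindent\textbf{(H3)} $\inf_\Omega|u_e^2-h_e^2|>0$, and
$\bar u^2\ne\bar h^2$ on $[0,L]\times[0,\infty)$.

\smallskip\noindent By continuity the two differences have the same constant sign. The
flow is \emph{super-Alfv\'enic} if $u_e^2>h_e^2$ and \emph{sub-Alfv\'enic} otherwise.
The full ansatz is
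\begin{equation}\label{ansatz}
(\Phi,\Psi)\sim\sum_{j\ge0}\delta^j\Big[(\Phi_e^j,\Psi_e^j)(x,Y)
+\delta(\Phi_p^j,\Psi_p^j)(x,y)\Big].
\end{equation}
Here $\Phi_e^j,\Psi_e^j\in H^\infty(\Omega)$ for $j\ge1$, $\Phi_p^j,\Psi_p^j\in\cE$,
and $\p_y(\Phi_p^0,\Psi_p^0)=(u_p^0,h_p^0)$.

\subsection{Boundary conditions}
On the wall the profiles must satisfy, for $j\ge0$,
\begin{equation}\label{match}
\Phi_e^{j+1}+\Phi_p^j=\Psi_e^{j+1}+\Psi_p^j=0,\qquad
\p_Y\Phi_e^j+\p_y\Phi_p^j=u_b\mathbf 1_{j=0}.
\end{equation}
We call \eqref{ansatz} a \emph{formal solution} if \eqref{match} holds and
$\cN_1,\cN_2$ vanish order by order, both in the variable $Y$ and in the variable $y$
(see Subsection \ref{s:app}). The fields obtained by keeping the terms $j\le n$ are
denoted by $(\bU_n,\bB_n)$. For large $N$, Proposition \ref{p:app} changes
$(\bU_N,\bB_N)$ by $O(\delta^{N-1})$ into fields $(\bU_a,\bB_a)$ that satisfy
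\eqref{bc} exactly. When we prescribe data on the sides, they are
\begin{equation}\label{lat}
\bU=\bU_a\ \text{ on }x=0,L,\qquad H=H_a\ \text{ on }x=0,\qquad G=G_a\ \text{ on }x=L .
\end{equation}
Only one component of $\bB$ is given on each side, because the equation for $\Psi$ is
of second order.

\subsection{Main results and comments}

\begin{theorem}\label{t1}
Let $L,\nu,\kappa>0$ and $u_b\in\R$ be arbitrary, and assume {\rm(H1)--(H3)}. Then a
formal solution exists. For every formal solution and every $n\ge0$ there are
$\ep_0,C>0$ such that, for $0<\ep\le\ep_0$, the problem \eqref{mhd}--\eqref{bc} has a
solution, smooth for $0<x<L$ and $Y\ge0$, with
\begin{equation}\label{est}
\|(\bU,\bB)-(\bU_n,\bB_n)\|_{L^\infty(\Omega)}\le C\ep^{(n+1)/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Assume in addition that the ideal flow is a shear flow $(u_e(Y),0,h_e(Y),0)$ whose
derivatives decay exponentially, and that $u_e>|h_e|$. Given $n$, let $N$ be large
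enough. Then for small $\ep$ the solution in Theorem \ref{t1} can be chosen to satisfy
\eqref{lat}. It is the only solution of \eqref{sf}, \eqref{lat} with
$\|(\Phi-\Phi_a,\Psi-\Psi_a)\|_{H^2(\Omega)}\le\ep^{p_0}$, where $p_0$ is an absolute
constant.
\end{theorem}

Taking $n=1$ gives the following rates, each of which is the order of the next term in
the expansion.

\begin{corollary}
Let $(v_e^1,g_e^1,v_p^0,g_p^0)=-\p_x(\Phi_e^1,\Psi_e^1,\Phi_p^0,\Psi_p^0)$. Uniformly
in $\Omega$,
\begin{gather*}
|U-u_e-u_p^0|+|H-h_e-h_p^0|\lesssim\sqrt\ep,\\
|V-v_e-\sqrt\ep(v_e^1+v_p^0)|+|G-g_e-\sqrt\ep(g_e^1+g_p^0)|\lesssim\ep .
\end{gather*}
\end{corollary}

\begin{remark}
Ding, Lin and Xie \cite{DLX} proved the expansion to first order for a shear ideal flow
and $u_b>0$. They assume that $L$ is small, that the tangential magnetic field is
bounded below and much weaker than the velocity, and that the normal derivatives of the
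profiles are small. Their rate for the normal components is $\ep^{5/8-}$. Theorem
\ref{t2} removes these smallness and nondegeneracy assumptions, with the lateral
conditions \eqref{lat} in place of theirs. The authors of \cite{DLX} also ask whether
the velocity has to dominate. Theorem \ref{t1} shows that this is not needed for the
validity of the expansion. It includes the no-slip wall $u_b=0$, above which
Proposition \ref{p:bl} provides layers of any amplitude.
\end{remark}

\begin{remark}
Assumption {\rm(H3)} cannot simply be dropped. Let $\Phi_e^0=\Psi_e^0=u_bY+\chi$, where
$\chi\in C_c^\infty(\Omega)$ is chosen so that this function has a strict local maximum.
Then {\rm(H1)} and {\rm(H2)} hold with $\bar u=\bar h=u_b$. Every solution of
$\cN_2=0$ obeys the maximum principle, so $\bB$ cannot converge uniformly to
$\nabla^\perp\Psi_e^0$.
\end{remark}

\begin{remark}
We do not treat layers in which $\bar u^2-\bar h^2$ changes sign, such as a no-slip
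layer with $\bar h\neq0$ under a super-Alfv\'enic stream. Also, Theorem \ref{t1} does
not prescribe lateral data exactly, and it asserts no uniqueness. The lateral traces of
its solution agree with the expansion up to the error in \eqref{est}.
\end{remark}

We briefly recall earlier work. For the steady Navier--Stokes equations, Guo and Nguyen
\cite{GN} justified the expansion over a moving plate for small $L$. Iyer treated outer
flows close to a shear flow \cite{I1}, and the whole downstream region for a small
velocity mismatch \cite{I2}. For a wall at rest see Guo and Iyer \cite{GI}, Gao and
Zhang \cite{GZ}, who reach any $L$ for concave layers under a shear flow, and Iyer and
Masmoudi \cite{IM}.

For unsteady MHD the expansion was justified by Liu, Xie and Yang \cite{LXY}. The steady
result \cite{DLX} was extended to non-shear ideal flows by Ding, Ji and Lin \cite{DJL1},
and to all orders in a channel by Bian and Si \cite{BS}. Both papers keep a short
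interval, a weak magnetic field and small gradients. The global result \cite{DJL2}
concerns a uniform outer flow and an insulating wall. In the sub-Alfv\'enic regime, Liu,
Yang and Zhang \cite{LYZ} proved the stability of forced no-slip shear profiles on a
periodic half plane, when the product of the period and the amplitude is small.

Our proof has four ingredients.

(a) Dividing a stream function by the background velocity, as in \cite{GN}, or by the
background magnetic field, as in \cite{LXY,LYZ}, removes the loss of an $x$-derivative.
We combine this with a multiplier for the induction equation that makes transport
symmetric and diffusion symmetric and positive. This works for all $\nu,\kappa$ and
needs no smallness.

(b) In the sub-Alfv\'enic case the transport matrix is indefinite, so the layer
equations are of forward-backward type. We solve them on any interval by duality from a
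Carleman estimate. Convex weights are classical in backward uniqueness \cite{LM}. We
also borrow a dilation argument from the theory of indefinite Sturm--Liouville problems
\cite{Be}.

(c) The Carleman estimate leaves an error that does not see the boundary layer. We
remove it by solving the linearized ideal equations. This is why $L$ need not be small.

(d) For Theorem \ref{t2} we use a stream function multiplier with a weight in $x$, in
the spirit of \cite{GZ}. Our weight is singular at the inflow, so that the inflow
condition survives in the inviscid limit.

Section \ref{s2} constructs the approximate solution and Section \ref{s3} proves the
theorems. Three longer proofs are placed in the appendices. Throughout, $\|\cdot\|$ is
the $L^2$ norm. After a reflection in $x$ we may assume $u_e>0$ in the super-Alfv\'enic
case.

\section{Construction of the approximate solution}\label{s2}

\subsection{Zeroth-order boundary layer}
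The theorems apply on any interval on which (H2) and (H3) hold. The next result, proved
in Appendix \ref{apA}, shows that there are many such layers in both regimes.

\begin{proposition}\label{p:bl}
Let the wall values of $(u_e,h_e)$ be constant. Let $W_0=(u_0,h_0)(y)$ converge to them
exponentially, with all derivatives. Assume $u_0(0)=u_b$, $h_0'(0)=0$ and
$\inf|u_0^2-h_0^2|>0$.
\begin{itemize}
\item[(i)] For small $\ell$ there is a layer satisfying {\rm(H2)} on $[0,\ell]$, which
tends to $W_0$ uniformly as $\ell\to0$.
\item[(ii)] Suppose $u_0>|h_0|$ and that the usual corner compatibility conditions hold
to all orders. Then this layer can be chosen equal to $W_0$ at $x=0$.
\end{itemize}
\end{proposition}

\subsection{The ideal MHD correctors}
Let $\cL_e$ be the linearization, at the ideal flow, of the pair
$(\bU\cdot\nabla\bU-\bB\cdot\nabla\bB,\ \bU\cdot\nabla\Psi)$. Here and below the first
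component is understood modulo gradients. The function $v_eh_e-u_eg_e$ is constant and
vanishes on the wall. By (H3), therefore,
\[
(v_e,g_e)=m_e(u_e,h_e),\qquad m_e=(u_ev_e-h_eg_e)/\alpha_e,\qquad \alpha_e=u_e^2-h_e^2 .
\]
The slope $m_e$ vanishes on the wall and is bounded with all its derivatives.

\begin{lemma}\label{l:out}
Let $F,E\in H^{k+3}(\Omega)$ with $E|_{Y=0}=0$. Then $\cL_e(\phi,\psi)=(F,E)$ has a
solution in $H^k(\Omega)$ that vanishes on the wall. The solution operator is linear,
bounded and independent of $k$.
\end{lemma}

\begin{proof}
Drop the subscript $e$ and put $D=\p_x+m\p_Y$. Incompressibility gives
$D(u,h)=-m_Y(u,h)$. Write $\phi=uq+as$ and $\psi=hq+bs$, where $(a,b)=(0,1)$ in the
super-Alfv\'enic case and $(a,b)=(1,0)$ otherwise. The second equation reads
$uD\psi-hD\phi=(ub-ha)Ds=E$. We integrate it from $x=0$, and obtain $s\in H^{k+3}$ with
$s=0$ on the wall.

The curl of the first component of $\cL_e(\phi,\psi)$ is, up to sign,
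\[
uD\Delta\phi-hD\Delta\psi+\phi_YD\Delta\Phi^0-\psi_YD\Delta\Psi^0
-(\Delta u)D\phi+(\Delta h)D\psi .
\]
Take $(\phi,\psi)=(uq,hq)$ and put $j=u+h\ne0$. Since $D(u/j)=D(h/j)=0$, the first two
terms equal
\[
jD\big(j^{-1}[\dv(\alpha\nabla q)+(u\Delta u-h\Delta h)q]\big).
\]
Subtract $jD(j^{-1}\dv(\alpha\nabla q))$ from the whole expression. In what remains, the
coefficient of $Dq$ cancels. The coefficient of $q_Y$ is
$uD\Delta\Phi^0-hD\Delta\Psi^0=0$. The coefficient of $q$ is zero too, because $q=1$ is
the $Y$-derivative of the ideal flow and solves the linearized equation.

So we must solve $D(j^{-1}\dv(\alpha\nabla q))=r$ with a known $r\in H^k$. We integrate
along $D$, extend the result and $\alpha$ to a wider strip, and solve the Dirichlet
problem for $\dv(\alpha\nabla\,\cdot)$ there. The solution is in $H^{k+2}(\Omega)$.
\end{proof}

\subsection{The linearized operator in good unknowns}\label{s:nf}
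In this subsection we use the variables $(x,y)$ and divide stream functions by $\delta$.
Put $\nd=(\delta\p_x,\p_y)$ and $\Dd=\nd\cdot\nd$. For $\delta>0$ we linearize at
$(u,v,h,g)=(U_a,V_a/\delta,H_a,G_a/\delta)$. For $\delta=0$ we linearize at
$(\bar u,\bar v,\bar h,\bar g)$. Only the case $\delta=0$ is used to construct
$(\bU_a,\bB_a)$.

For $l=0,1$, let $\cC_l$ consist of the coefficients $c$ such that, uniformly in
$\delta$ and for some $\sigma>0$,
\[
|\p_x^i\p_y^jc|\le C_{ij}(\delta^{j+l}+e^{-\sigma y})\qquad(0^0=1).
\]
Let $m=m_e(x,\delta y)/\delta$, which means $y\p_Ym_e(x,0)$ if $\delta=0$, and let
$D=\p_x+m\p_y$. We have $|m|\lesssim y$, and the form of \eqref{ansatz} gives
\[
u,\quad h,\quad v':=v-mu,\quad g':=g-mh,\quad \delta m,\quad \nd m\ \in\cC_0 .
\]
Hence $D$ preserves both classes. Also $\nd\cC_0\subset\cC_1$. The function
$\alpha=u^2-h^2$ is bounded away from zero for small $\delta$. Indeed $(u,h)$ is close
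to $(\bar u,\bar h)$ for $Y\le\ep^{1/4}$, and close to $(u_e,h_e)$ for $Y\ge\ep^{1/4}$.

We write the perturbation of the stream functions as
\[
\phi=uq+as,\qquad\psi=hq+bs,\qquad\text{and set}\quad\beta=ua-hb,\quad\gamma=ub-ha .
\]
The coefficients $a,b$, the unknown $f=(f_1,f_2)$ and two further coefficients
$c_1,c_2$ are chosen as follows.

\smallskip\noindent\emph{Case I, $u>|h|$.} Take $(a,b)=(0,1)$, $f=(q,s)$ and
$(c_1,c_2)=(h,1)$.

\smallskip\noindent\emph{Case II, $|h|>|u|$.} Take $b=0$ and $f=(s+u_bq,\,q)$. With
$t=au_b$, take
\[
c_1=\tfrac\nu\kappa a(u-t),\qquad c_2=\alpha-ut-\tfrac\nu\kappa t(u-t).
\]
If $u_b=0$, let $a=1$. Otherwise let $a=\chi u/u_b+(1-\chi)a_0$. Here $a_0>0$ is small,
and the cut-off $\chi(y)$ equals $1$ near $0$ and is supported where $u/u_b\ge1/2$. As a
function of $t$, $-c_2$ is concave, and it equals $h^2-u^2$ at $t=0$ and $h^2$ at
$t=u$. Hence $a$ and $-c_2$ have positive lower bounds.

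\smallskip In both cases $\gamma$ is bounded away from zero. The wall conditions
$\phi=\psi=\phi_y=0$ become $f=0$, $\p_yf_1=0$. Let $\cV$ be the space of pairs that
satisfy these conditions and have finite norm, where
\[
\|f\|_\cH^2=\|\nd f\|^2+\delta^2M^2\|f\|^2,\qquad
\|f\|_\cV^2=\|f\|_\cH^2+\|\nd^2f\|^2 .
\]
The constant $M\ge1$ is fixed in Appendix \ref{apB}. Terms $\delta\|f\|$ are absent if
$\delta=0$. We write $O_1(f)$ for any sum of terms $c\nd f$ with $c\in\cC_0$ and $cf$
with $c\in\cC_1$. In $O_2(f)$ we also allow terms $c\nd^2f$ with $c\in\cC_0$. By Hardy's
inequality, $\|O_1(f)\|\lesssim\|f\|_\cH$ and $\|O_2(f)\|\lesssim\|f\|_\cV$.

We now compute the linearized equations. We have $u\p_x+v\p_y=uD+v'\p_y$. The linearized
inertia has the components
\[
N_1=(uD+v'\p_y)\phi_y+\phi_yDu-u_yD\phi,\quad
N_2=-(uD+v'\p_y)\phi_x+\phi_yDv-v_yD\phi .
\]
Since $\delta v$ and $v_y$ are in $\cC_0$, and $\delta D\phi=O_1(f)$, testing with a
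stream function $\theta$ gives
\[
N_1\theta_y-\delta^2N_2\theta_x=uD\nd\phi\cdot\nd\theta-u_yD\phi\,\theta_y
+O_2(f)\cdot\nd\theta .
\]
The Lorentz force has the same form, with $(h,\psi)$ in place of $(u,\phi)$. When we
insert $(q,s)$, the terms in $Dq\,\theta_y$ cancel. The weak form of the momentum
equation is thus
\begin{equation}\label{M}
\cM(f,\theta)=\iint(\alpha D\nd q+\beta D\nd s)\cdot\nd\theta+kDs\,\theta_y
+O_2(f)\cdot\nd\theta+\nu\Dd\phi\,\Dd\theta,
\end{equation}
where $k=ua_y-au_y+bh_y\in\cC_1$. The linearized induction equation is
$uD\psi-hD\phi+v'\psi_y-g'\phi_y-\kappa\Dd\psi$. Incompressibility gives
$uDh-hDu=hv'_y-ug'_y\in\cC_1$, and $Da\in\cC_1$. So this expression equals
\begin{equation}\label{I}
\cI(f)=\gamma Ds-\kappa\Dd\psi+O_1(f).
\end{equation}

We extend $u,h,a,m$ and the lower order coefficients in \eqref{M}--\eqref{I} to
$x\in\R$. First we extend them to a small neighbourhood of $[0,L]$ by Seeley's operator.
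Then we cut off $m$, and compose the other coefficients with a smooth map of $\R$ into
that neighbourhood which is the identity on $[0,L]$. The algebraic definitions above are
kept. The classes, the sign conditions and the wall values are preserved.

For $z=(\theta,\eta)\in\cV$ define
\[
\mu(z)=-\nd\cdot(c_1\nd\theta+c_2\nd\eta)-k\theta_y,\qquad
\fp(f,z)=\cM(f,\theta)+\iint\gamma^{-1}\cI(f)\mu(z),
\]
with integrals over $\R\times\R_+$. The terms $kDs\,\theta_y$ cancel. After one
integration by parts, the principal terms of $\fp$ are
$\fa(Df,z)+\iint\mathbb B\Dd f\cdot\Dd z$, where
\begin{equation}\label{A}
\fa(f,z)=\iint\big(\alpha\nd q+(\beta+c_1)\nd s\big)\cdot\nd\theta
+c_2\nd s\cdot\nd\eta=\iint\mathbb A\nd f\cdot\nd z .
\end{equation}
In Cases I and II respectively, a direct substitution gives
\begin{gather*}
\mathbb A=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix},\qquad
\mathbb B=\frac1u\begin{pmatrix}\nu u^2+\kappa h^2&\kappa h\\ \kappa h&\kappa\end{pmatrix};\\
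\mathbb A=\begin{pmatrix}\beta+c_1&c_2\\c_2&-u_bc_2\end{pmatrix},\qquad
\mathbb B=\begin{pmatrix}\nu a&0\\0&-\kappa c_2/a\end{pmatrix}.
\end{gather*}
Thus $\mathbb A$ is symmetric with $\det\mathbb A=\alpha c_2$, and $\mathbb B$ is
symmetric and uniformly positive.

The other terms of $\fp$ have the form $\iint O_2(f)\cdot\nd z$ or
$\iint O_1(f)\nd^2z$. If a term of the second kind contains $f$ undifferentiated, an
integration by parts turns it into the first kind. Otherwise it is
$r(f,z)=\iint c\nd f\,\nd^2z$, and we write it as $[r(f,z)+r(z,f)]-r(z,f)$. We define
\[
\fb(f,z)=\iint\big(\mathbb B\Dd f\cdot\Dd z+C_0\nd f\cdot\nd z+\delta^2M^2f\cdot z\big)
+\sum[r(f,z)+r(z,f)].
\]
Since $\|\Dd f\|=\|\nd^2f\|$ on $\cV$, a large $C_0$ gives the normal form
\begin{equation}\label{nf}
\begin{gathered}
\fp(f,z)=\fa(Df,z)+\fb(f,z)+\fr(f,z),\qquad \fa,\fb\text{ symmetric},\\
\fb(f,f)\simeq\|f\|_\cV^2,\qquad|\fr(f,z)|\lesssim\|f\|_\cV\|z\|_\cH ,
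\end{gathered}
\end{equation}
with constants independent of $\delta$ and $M$. If $Dz\in\cV$, we define $\fp(f,z)$ for
every $f\in\cV$ by moving $D$ onto $z$.

\begin{lemma}[Carleman estimate]\label{l:car}
Let $I$ be a bounded interval. There are $M,\delta_0,C$ such that, for
$0\le\delta\le\delta_0$ and every $z$ supported in $I\times[0,\infty)$ with
$z,Dz\in\cV$,
\[
\|z\|_\cV\le C\big(\|z\|_*+\delta\|z\|\big),\qquad
\|z\|_*:=\sup_{\|f\|_\cV\le1}|\fp(f,z)| .
\]
\end{lemma}

The proof is in Appendix \ref{apB}. It uses only the structure \eqref{A}--\eqref{nf}.
When $\delta>0$ the form $\fp$ is bounded on $\cV\times\cV$, so by density the condition
$Dz\in\cV$ can be dropped.

\subsection{The boundary layer correctors}

\begin{lemma}\label{l:in}
Let $F\in\cE$, let $E$ be smooth with $E_y\in\cE$, and let $r\in C^\infty[0,L]$. The
linearization of \eqref{bl} with right-hand side $(F,E)$ has a solution, given by stream
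functions $\phi,\psi$, with $\phi_y,\psi_y\in\cE$ and $(\phi,\psi,\phi_y)|_{y=0}=(0,0,r)$.
\end{lemma}

\begin{proof}
Subtracting $(r(x)ye^{-y},\tilde r(x)y^2e^{-y})$ with a suitable $\tilde r$, we may
assume $r=0$ and $E(x,0)=0$. Extend the data to an open interval $I\supset[0,L]$. Here
$\delta=0$ and $m=m_1(x)y$. The change of variable $y\mapsto y\exp(-\int_0^xm_1)$
preserves \eqref{A}--\eqref{nf} and turns $D$ into $\p_x$.

For small $\sigma>0$ put $f^-=\int_0^ye^{-\sigma y'}f_y$ and
$z^+=\int_0^ye^{\sigma y'}z_y$. The form $\fp(f^-,z^+)$ again has the structure
\eqref{nf}, with the same $\fa$. To see this, note that $\fp$ involves $z$ only through
its derivatives. Undifferentiated terms in $f$ become $ce^{\sigma y}f^-$ with
$c\in\cE$. They are bounded in $L^2$ by $\|f_y\|$ and commute with functions of $x$, so
they can be put into $\fr$.

The functional $z\mapsto\iint F\theta^+_y+\gamma^{-1}E\mu(z^+)$ is bounded on $\cV$, by
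an integration by parts. Lemma \ref{l:car} and the Hahn--Banach theorem give $f\in\cV$
such that $\fp(f^-,z^+)$ equals this functional for all $z$ supported in $I$. When
$\theta=0$, the function $\mu=-(c_2\eta_y)_y$ is an arbitrary test function. Hence
$\cI(f^-)=E$, and the momentum equation follows.

It remains to show that $\xi=f_y$ is smooth in $I$. Pairing $\xi$ with
$\xi-\xi(4\,\cdot)\in H_0^1(\R_+)$ gives
\begin{equation}\label{interp}
\|\xi\|_{L^2(\R_+)}^2\lesssim\|\xi\|_{H^1(\R_+)}\|\xi\|_{H^{-1}(\R_+)} .
\end{equation}
Suppose $\xi\in H^\varsigma_{x,\rm loc}H^1_y$, which holds for $\varsigma=0$. The
equation has the form $\mathbb A\xi_x=(\mathbb B\xi_y)_y+\cdots$, so
$\xi_x\in H^\varsigma_{x,\rm loc}H^{-1}_y$. By \eqref{interp},
$\xi\in H^{\varsigma+1/2}_{x,\rm loc}L^2_y$. Now test with $z_y=\chi J^2\chi\xi$, where
$\chi\in C_c^\infty(I)$ and
$J=\langle\p_x\rangle^{\varsigma+1/2}\langle t\p_x\rangle^{-\varsigma-2}$. Commutators of
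$J$ with the coefficients have order $\varsigma-1/2$, uniformly in $0<t<1$. As
$\mathbb A$ is symmetric, the transport term is controlled by the local
$H^{\varsigma+1/2}_xL^2_y$ norm of $\xi$. We get
$\|J\chi\xi_y\|^2\le C(1+\|J\chi\xi_y\|)$ uniformly in $t$. Hence
$\xi\in H^{\varsigma+1/2}_{x,\rm loc}H^1_y$.

By induction all $x$-derivatives of $\xi$ lie in $L^2_{x,\rm loc}H^1_y$, and the equation
gives the $y$-derivatives. Thus $f^-_y\in\cE$, and so $\phi_y,\psi_y\in\cE$.
\end{proof}

\subsection{The approximate solution}\label{s:app}
Let $n_1^j,n_2^j$ be the coefficients of $\delta^j$ in $\cN_1,\cN_2$ when only the outer
terms of \eqref{ansatz} are inserted. In the variable $y$, the series for $\Phi$ is
$\delta\sum_j\delta^j\bar\Phi^j$ with
\[
\bar\Phi^j=\Phi_p^j+\sum_{i=0}^{j+1}\frac{y^i}{i!}\p_Y^i\Phi_e^{j+1-i}(x,0),
\]
and likewise for $\Psi$. Insert these inner series, and let $\bar n_1^j$ and $\bar n_2^j$
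be the coefficients of $\delta^{j-1}$ in $\cN_1$ and of $\delta^{j+1}$ in $\cN_2$. A
formal solution is one for which all $n^j$ and $\bar n^j$ vanish. Modulo $\cE$ we have
\begin{equation}\label{poly}
\bar n_1^j\equiv\sum_{i\ge0}\frac{y^i}{i!}\p_Y^in_1^{j-1-i}(x,0),\qquad
\bar n_2^j\equiv\sum_{i\ge0}\frac{y^i}{i!}\p_Y^in_2^{j+1-i}(x,0).
\end{equation}

\begin{proposition}\label{p:app}
A formal solution exists. For any formal solution and $N\ge4$, the sum of its terms
$j\le N$ can be changed by $O(\delta^{N-1})$ in every $H^k(\Omega)$ into a pair
$(\Phi_a,\Psi_a)$ with the following properties. It satisfies the wall conditions in
\eqref{sf}, $\cN_2$ vanishes on the wall, and
$\|\cN_1\|+\|\cN_2\|_{H^1}\lesssim\delta^{N-3}$.
\end{proposition}

\begin{proof}
Let $j\ge1$, and suppose that the outer terms of order at most $j$ and the layer terms of
order less than $j$ are known. The equations $\bar n^j=0$ contain only the unknowns
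$\phi=\Phi_p^j+\Phi_e^{j+1}(x,0)$ and $\psi=\Psi_p^j+\Psi_e^{j+1}(x,0)$. By \eqref{poly},
the source in $\bar n_1^j=0$ is in $\cE$, and so is the $y$-derivative of the source in
$\bar n_2^j=0$. After integrating the first equation from $y=\infty$, we have the problem
of Lemma \ref{l:in} with $r=-\p_Y\Phi_e^j(x,0)$. For $j=0$ the solution is supplied by
(H2) instead.

The limits of $\phi,\psi$ as $y\to\infty$ define the wall values of
$\Phi_e^{j+1},\Psi_e^{j+1}$. This determines $\Phi_p^j,\Psi_p^j\in\cE$, and \eqref{match}
holds. The trace $n_2^{j+1}(x,0)$ depends on the new outer terms only through these wall
values. It vanishes, by \eqref{poly} and $\bar n_2^j=0$. So after subtracting an
extension of the wall values, we can solve $n^{j+1}=0$ by Lemma \ref{l:out}. This
completes the induction.

Truncation at $j=N$ does not affect $n^j$ for $j\le N$, or $\bar n^j$ for $j\le N-1$.
Apply Taylor's formula to the outer factors that multiply layer terms. We find
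$\|\cN_1\|\lesssim\delta^{N-1}$ and $\|\cN_2\|_{H^1}\lesssim\delta^N$, and
$\cN_2=O(\delta^{N+1})$ on the wall together with its $x$-derivatives. Let $\chi(Y)$ be a
cut-off equal to $1$ near $0$. Subtracting $\delta^{N+1}(\Phi_p^N,\Psi_p^N)(x,0)\chi$
restores the wall conditions. Then $\cN_2=-\kappa\ep\Psi_{YY}$ on the wall, so
$\Psi_{YY}(x,0)=O(\delta^{N-1})$. Finally subtract $\frac12\Psi_{YY}(x,0)Y^2\chi$ from
$\Psi$. These changes alter the residuals by $O(\delta^{N-3})$.
\end{proof}

\section{Convergence estimates: proofs of the main theorems}\label{s3}

\subsection{Linear stability estimates}
We return to the variables $(x,Y)$. Let $\cL$ be the linearization at $(\Phi_a,\Psi_a)$
of the pair $(\bU\cdot\nabla\bU-\bB\cdot\nabla\bB-\nu\ep\Delta\bU,\ \cN_2)$. We regard it
as acting on $(\phi,\psi)$ or on $f$. Up to a common factor in the norms, $\nd$ becomes
$\nabla$, $\delta\|f\|$ becomes $\|f\|$, and
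$\|f\|_\cV\simeq\|f\|_{H^1}+\delta\|\nabla^2f\|$. Moreover
\begin{gather*}
\mu(z)=-\dv(c_1\nabla\theta+c_2\nabla\eta)-\hat k\theta_Y,\qquad \hat k=k/\delta,\\
\fp(f,z)=\langle\cL f,(\theta,\mu(z))\rangle,\qquad
\langle(F,E),(\theta,\mu)\rangle:=\iint F\cdot\nabla^\perp\theta+\gamma^{-1}E\mu .
\end{gather*}
We have $|\hat k|+|\nabla c|\lesssim1+1/Y$ for $c\in\cC_0$. Away from the wall all
derivatives of these coefficients are bounded uniformly in $\ep$.

Below, $p$ denotes an absolute constant, independent of $N$. Let
$\chi_\ell(Y)=\chi_1(Y/\ell)$ be a cut-off equal to $0$ for $Y\le\ell$ and to $1$ for
$Y\ge2\ell$. Put
\[
\cY=\{(F,E)\in L^2(\Omega)^2\times H^1(\Omega):E|_{Y=0}=0\}.
\]

\begin{proposition}\label{p:inv}
For small $\ep$, the operator $\cL$ has a linear right inverse
$\mathcal R:\cY\to\{(\phi,\psi)\in H^3(\Omega):\phi=\phi_Y=\psi=0\text{ on }Y=0\}$ of
norm at most $C\ep^{-p}$.
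\end{proposition}

\begin{proof}
\emph{Step 1: solvability up to an error.} Let $\Sigma_i=(-i,L+i)\times\R_+$. Take
$\theta\in H_0^2(\Sigma_1)$ and $\mu\in L^2(\Sigma_1)$, extended by zero. Since $c_2$ has
a fixed sign, there is a unique $\eta\in H_0^1(\Sigma_3)$ with $\mu(\theta,\eta)=\mu$.
Outside $\Sigma_1$ it solves $\dv(c_2\nabla\eta)=0$. Caccioppoli's inequality gives
$\|\nabla\eta\|_{L^2(\Sigma_3\setminus\Sigma_2)}\lesssim\|\eta\|$.

Let $\chi(x)$ equal $1$ on $[-2,L+2]$ and be supported in $(-3,L+3)$, and put
$z=(\theta,\chi\eta)\in\cV$. Then $\|\mu(z)-\mu\|\lesssim\|\eta\|$. The second component
of $\cL f$ is bounded in $L^2$ by $\|f\|_\cV$. So Lemma \ref{l:car} gives
\[
\|\theta\|_{H^1}+\|\eta\|_{H^1}\lesssim
\sup_{\|f\|_\cV\le1}|\langle\cL f,(\theta,\mu)\rangle|+\|\theta\|+\|\eta\| .
\]
Let $d\in\cY$, extended to $\Sigma_1$. Integration by parts and Hardy's inequality show
that $|\langle d,(\theta,\mu)\rangle|\lesssim\|d\|_\cY(\|\theta\|_{H^1}+\|\eta\|_{H^1})$.
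By the Riesz representation theorem there are $f\in\cV$ and $r_1,r_2\in L^2(\Sigma_3)$,
linear in $d$ and of norm $O(\|d\|_\cY)$, such that
\[
\langle\cL f,(\theta,\mu)\rangle+\iint(r_1\theta+r_2\eta)=\langle d,(\theta,\mu)\rangle
\quad\text{for all }(\theta,\mu).
\]
Let $\zeta_1,\zeta_2\in H_0^1(\Sigma_3)$ solve $-\Delta\zeta_1=r_1$ and
$-\dv(c_2\nabla\zeta_2)=r_2$. The last identity says that $\cL f=d-K$ in $\Sigma_1$,
where
\[
K=\big(\nabla^\perp\zeta_1-c_1\nabla^\perp\zeta_2+(\hat k\zeta_2,0),\ \gamma\zeta_2\big).
\]
In particular $\Delta^2\phi\in H^{-1}(\Sigma_1)$ and $\Delta\psi\in H^1(\Sigma_1)$.
Elliptic regularity up to the wall gives
$\|(\phi,\psi)\|_{H^3(\Omega)}\lesssim\ep^{-p}\|d\|_\cY$.

\emph{Step 2: the error is nearly smooth.} Since $\p_xc_2$ is bounded, difference
quotients bound $\p_x\nabla\zeta_i$ in $L^2(\Omega)$. The equations then bound
$\p_Y^2\zeta_1$ and $\p_Y(c_2\p_Y\zeta_2)$. Hence
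$\sup_Y\|\nabla\zeta_i(\cdot,Y)\|_{L^2(0,L)}\lesssim\|d\|_\cY$. It follows that
\[
\|(1-\chi_\ell)K\|_\cY\lesssim\ell^{1/2}\|d\|_\cY,\qquad
\|\chi_\ell K\|_{H^1\times H^2}\le C_\ell\|d\|_\cY ,
\]
uniformly in $\ep$. Fix a small $\ell$ and mollify $\chi_\ell K$. We obtain $K'$, linear
in $d$ and zero near the wall, with $\|K-K'\|_\cY\le\frac14\|d\|_\cY$ and
$\|K'\|_{H^9}\lesssim\|d\|_\cY$.

\emph{Step 3: an ideal correction.} Lemma \ref{l:out} gives a pair of stream functions
$\varphi\in H^6(\Omega)$, zero on the wall, with $\cL_e\varphi=K'$. Now take
$\ell=\ep^{1/4}$. Since $\varphi,v_e,g_e$ are $O(Y)$ at the wall,
\[
\|\cL_e((1-\chi_\ell)\varphi)\|_\cY\lesssim\ell^{1/2}\|d\|_\cY,\qquad
\|\chi_\ell\varphi\|_{H^j}\lesssim\ell^{3/2-j}\|d\|_\cY\quad(j=2,3).
\]
For $Y\ge\ell$, the background differs from the ideal flow by $O(\delta)$ in $C^2$.
Therefore
\[
\|(\cL-\cL_e)(\chi_\ell\varphi)\|_\cY\lesssim(\delta\ell^{-1/2}+\ep\ell^{-3/2})\|d\|_\cY .
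\]
So $\cL$ maps $(\phi,\psi)+\chi_\ell\varphi$ to $d-Td$, where $T$ is a linear operator on
$\cY$ of norm at most $\frac14+C\ep^{1/8}$. A Neumann series finishes the proof.
\end{proof}

For Theorem \ref{t2}, let $\mathcal X$ be the space of pairs
$(\phi,\psi)\in H_0^2(\Omega)\times H^2(\Omega)$ with $\psi=0$ on $\{Y=0\}\cup\{x=0\}$
and $\psi_x=0$ on $\{x=L\}$. Taking the curl of the first component, we view $\cL$ as a
map $\mathcal X\to H^{-2}\times L^2$. The following estimate is proved in Appendix
\ref{apC}.

\begin{lemma}\label{l:bvp}
Under the assumptions of Theorem \ref{t2}, for small $\ep$ and $(\phi,\psi)\in\mathcal X$,
\[
\|(\phi,\psi)\|_{H^2}\le C\ep^{-p}\|\cL(\phi,\psi)\|_{H^{-2}\times L^2}.
\]
\end{lemma}

This implies that $\cL$ is invertible. Indeed, for fixed $\ep$ it is a compact
perturbation of the operator $\cL_\infty$ whose background is the constant state
$(u_\infty,0,h_\infty,0)$ at $Y=\infty$. Pairing $\cL_\infty(\phi,\psi)$ with
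$(\phi,-\Delta\psi)$, the terms in $h_\infty$ cancel and we get
\[
\nu\ep\|\Delta\phi\|^2+\kappa\ep\|\Delta\psi\|^2
+\frac{u_\infty}2\Big(\int_{x=L}\psi_Y^2+\int_{x=0}\psi_x^2\Big).
\]
The Laplacian maps the admissible $\psi$ isomorphically onto $L^2$. So $\cL_\infty$ is
invertible by the Lax--Milgram theorem, and $\cL$ is injective of index zero.

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}
We look for $(\Phi,\Psi)=(\Phi_a,\Psi_a)+\varphi$ with $\varphi=(\phi,\psi)$. The
equations become $\cL\varphi=-d_a-Q(\varphi)$, where $d_a$ is the residual of the
approximate solution and
\[
Q(\varphi)=\big(\nabla^\perp\phi\cdot\nabla\nabla^\perp\phi
-\nabla^\perp\psi\cdot\nabla\nabla^\perp\psi,\ \nabla^\perp\phi\cdot\nabla\psi\big).
\]
Integrating $\cN_1$ in $x$ writes it as the curl of an $L^2$ field. So
$\|d_a\|_\cY\lesssim\delta^{N-3}$ by Proposition \ref{p:app}.

\begin{proof}[Proof of Theorem \ref{t1}]
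The quadratic map $Q$ is bounded from the target space of $\mathcal R$ into $\cY$. For
large $N$ and small $\ep$, the map $\varphi\mapsto-\mathcal R(d_a+Q(\varphi))$ is
therefore a contraction on the ball of radius $\ep^{p+1}$ in $H^3$. Its fixed point
satisfies
\[
\|\nabla\varphi\|_{L^\infty}\lesssim\|\varphi\|_{H^3}\lesssim\delta^{N-3-2p}.
\]
Also $(\bU_a,\bB_a)-(\bU_n,\bB_n)=O(\delta^{n+1})$ uniformly. This gives \eqref{est} when
$N$ is large in terms of $n$. Smoothness follows by elliptic bootstrapping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The conditions \eqref{lat} say that $\varphi\in\mathcal X$. By the embedding
$H^1\subset L^4$, the map $Q$ is bounded from $\mathcal X$ into $H^{-2}\times L^2$. The
same contraction argument, with $\cL^{-1}$ in place of $\mathcal R$, gives a unique
solution in the ball of radius $\ep^{p+1}$ in $H^2$. Its norm is $O(\delta^{N-3-2p})$.

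For the uniform bound we use that $\Delta^2:H^3\cap H_0^2\to H^{-1}$ is an isomorphism on
a rectangle \cite{BR}. By localization the same holds on $\Omega$. Here $\ep\Delta^2\phi$
is a sum of second derivatives of products of two of the fields, and these products lie
in $H^{1/2}$. Interpolation gives $\phi\in H^{5/2}\subset C^1$. Similarly
$\Delta\psi\in L^4$, and reflection across the boundary gives
$\psi\in W^{2,4}\subset C^1$. Both steps cost a fixed power of $\ep$, so \eqref{est}
follows for large $N$.
\end{proof}

\appendix
\section{Existence for the boundary layer system \eqref{bl}}\label{apA}
Put $j=\bar u$ in the super-Alfv\'enic case and $j=\bar h$ in the sub-Alfv\'enic case. By
symmetry we may assume $j>0$. In the von Mises variable $\zeta=\int_0^yj$, the system
\eqref{bl} for $W=(u,h)=(\bar u,\bar h)$ is equivalent to
\begin{equation}\label{vm}
\mathsf M(W)W_x-\mathsf DW_{\zeta\zeta}=(\mathsf Q,0),\qquad
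(u,h_\zeta)|_{\zeta=0}=(u_b,0),
\end{equation}
where
\[
\mathsf M=\frac1{j^2}\begin{pmatrix}u&-h\\-h&u\end{pmatrix},\qquad
\mathsf D=\begin{pmatrix}\nu&0\\0&\kappa\end{pmatrix}.
\]
In the two cases, $\mathsf Q=(\nu u_\zeta^2-\kappa h_\zeta^2)/u$ and
$\mathsf Q=(\nu-\kappa)u_\zeta h_\zeta/h$ respectively.

Let $\mathsf M_0=\mathsf M(W_0(\zeta))$. Consider
$\lambda\mathsf M_0w-\mathsf Dw''=F$ with $w_1(0)=w_2'(0)=0$. Assume that $|\lambda|$ is
large and $\operatorname{Re}\lambda=0$; when $\mathsf M_0>0$ we allow
$\operatorname{Re}\lambda\ge0$. Pairing with $w$ gives $\|w'\|^2\lesssim\|F\|\|w\|$.
Pairing with $\mathsf M_0^{-1}(w-w(4\,\cdot))$ gives
$|\lambda|\|w\|^2\lesssim\|F\|\|w\|+\|w\|_{H^1}^2$. Hence
\begin{equation}\label{res}
|\lambda|\|w\|+\|w''\|\lesssim\|F\| .
\end{equation}
The adjoint problem has the same form, so the equation is uniquely solvable. Conjugation
by a weight equal to $1$ near $0$ and to $e^{\sigma\zeta}$ for $\zeta\geq1$ adds only
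lower order terms. So the same holds in the weighted space $L^2_\sigma$.

Put $X=x/\ell$. For (i) let $X\in\R/4\mathbb Z$. For (ii) let $X\in\R$, with the weight
$e^{-X}$. Let $\mathcal Z=H^1_XL^2_\sigma$ with $\sigma$ small, and set
\[
[w]=\ell^{-1}\|w\|_{\mathcal Z}+\|w_x\|_{\mathcal Z}+\|w_{\zeta\zeta}\|_{\mathcal Z}.
\]
By \eqref{res} and Plancherel's theorem, for small $\ell$ the equation
$\mathsf M_0w_x-\mathsf Dw_{\zeta\zeta}=F$ has a solution with
$[w]\lesssim\|F\|_{\mathcal Z}$. In case (i) this requires $F$ to have mean zero in $X$.
In case (ii), $w$ vanishes for $x\le0$ if $F$ does, by the Paley--Wiener theorem.
Interpolation gives
\[
\|w\|_{H^1_XL^\infty}\lesssim\ell^{3/4}[w],\quad
\|w_\zeta\|_{\mathcal Z}\lesssim\ell^{1/2}[w],\quad
\|w_\zeta\|_{H^1_XL^\infty}\lesssim\ell^{1/4}[w].
\]

In case (i) let $W_1=W_0$. In case (ii), compatibility means that the Taylor series in
$x$ determined by \eqref{vm} and $W_0$ satisfies the wall conditions. Let $W_1$ be a
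Borel sum of this series that satisfies the wall conditions and keeps the exponential
decay. For $W=W_1+w$, the system becomes
\[
\mathsf M_0w_x-\mathsf Dw_{\zeta\zeta}=\mathcal F(w):=
\mathsf D\p_\zeta^2W_1+(\mathsf Q,0)-\mathsf M(W)\p_xW_1-(\mathsf M(W)-\mathsf M_0)w_x .
\]
We modify $\mathcal F$ outside $0\le X\le1$. In case (i) we subtract its mean in $X$
times a bump function of mean one supported outside this interval. In case (ii),
$\mathcal F(0)$ is flat at $x=0$, and we use
$\chi(X)[\mathcal F(w)-\mathbf 1_{x<0}\mathcal F(0)]$ with a cut-off $\chi$ equal to $1$
on $[0,1]$.

The modified map is smooth with values in $\mathcal Z$ and is bounded at $w=0$. On any
fixed ball its Lipschitz constant is $O(\ell^{1/4})$. So there is a fixed point with
$[w]\lesssim1$, which in case (ii) vanishes for $x\le0$. The translate $w(X+t)$ is the
fixed point of a contraction that depends smoothly on $t$. Hence $w$ is smooth in $X$
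(this device is from \cite{An}). The equation gives the $\zeta$-derivatives, with
exponential decay. Returning to $y=\int_0^\zeta d\zeta/j$ proves Proposition
\ref{p:bl}. \qed

\section{Proof of Lemma \ref{l:car}}\label{apB}
We shall choose, in this order, a large $K$, then a large $M$ and a small $t$, and
finally $\delta_0=1/M$. The constants in $\lesssim$ are independent of all of these.

\textbf{Step 1: three tools.}

(i) Let $\omega(x)$ be bounded with bounded derivatives. The commutators $[\nd,\omega]$
and $[\nd^2,\omega]$ map $\cV$ to $L^2$ with norm $O_\omega(1/M)$. So a factor $\omega$
can be moved from one argument of $\fa$, $\fb$ or $\fr$ to the other, at the cost of
$C_\omega M^{-1}\|f\|_\cV\|z\|_\cV$.

(ii) We have $\nd m\in\cC_0$, and $D$ is tangent to the wall and preserves the classes
$\cC_l$. So composition with the flow of $D$ is a group $\tau_t$ on $\cV$, uniformly
bounded for $|t|\le1$. The forms
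\[
\dot\fa(f,z)=\fa(Df,z)+\fa(f,Dz),\qquad\dot\fb(f,z)=\fb(Df,z)+\fb(f,Dz)
\]
are of the same type as $\fa$ and $\fb$. They are bounded in the norms of $\cH$ and $\cV$
respectively, and (i) applies to them.

(iii) For $f\in\cV$ with good unknowns $(q,s)$, put
\[
Sf=\Big(\sgn(\alpha)\big[q(x,y)-R^{-1}q(x,Ry)\big],\ R'\sgn(c_2)\,s\Big).
\]
The first component vanishes on the wall together with its $y$-derivative. So $S$ is
bounded on $\cV$, and it commutes with functions of $x$. We have
$\|\nd(R^{-1}q(x,Ry))\|\le R^{-1/2}\|\nd q\|$. Fixing $R$ and then $R'$ large, we get
from \eqref{A} that
\begin{equation}\label{S}
\|\nd f\|^2\lesssim\fa(f,Sf).
\end{equation}

\textbf{Step 2: a gain in the streamwise direction.} By \eqref{nf},
$|\fa(Df,z)|\lesssim\|f\|_\cV(\|z\|_*+\|z\|_\cV)$. By (ii),
\[
\fa(f,\tau_tz-z)=-\int_0^t\fa(D\tau_{-t'}f,z)\,dt'+O(t)\|f\|_\cH\|z\|_\cH .
\]
Taking $f=S(\tau_tz-z)$ and using \eqref{S}, we find
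$\|\nd(\tau_tz-z)\|\lesssim\sqrt t(\|z\|_*+\|z\|_\cV)$. The average
$\bar z=t^{-1}\int_0^t\tau_{t'}z\,dt'$ satisfies $D\bar z=(\tau_tz-z)/t$. Since
$|\delta Df|\lesssim|\nd f|$, writing $z=\bar z+(z-\bar z)$ gives
\begin{equation}\label{gain}
\delta\|Dz\|\lesssim t^{-1}\delta\|z\|+\sqrt t\,(\|z\|_*+\|z\|_\cV).
\end{equation}

\textbf{Step 3: the weighted identity.} Choose $\lambda(x)\ge1$ and $\Lambda(x)$, bounded
with all derivatives, such that $\lambda'=K\lambda$ and $\Lambda'=\lambda$ on $I$. Put
$Z=e^\Lambda z$, and define $w\in\cV$ by
\begin{equation}\label{w}
\fb(f,w)=\fa(e^\Lambda f,z)\qquad\text{for all }f\in\cV .
\end{equation}
Since $Dz\in\cV$, difference quotients along $\tau_t$ show that $Dw\in\cV$. Set
\[
A_1=\|Dw\|_\cV,\qquad A_2=\|\lambda^{1/2}w\|_\cV,\qquad A_3=\|\lambda^{-1/2}Z\|_\cV .
\]
We write $\fn$ for any quantity bounded by
\[
C_K(M^{-1}+\sqrt t)(A_1^2+A_2^2+A_3^2)+C_{K,M,t}(\|z\|_*^2+\delta^2\|z\|^2).
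\]
All errors arising from (i) are of this type.

By \eqref{w},
$\fa(D(e^\Lambda f),z)=\fb(Df+\lambda f,w)=\dot\fb(f,w)-\fb(f,Dw)+\fb(\lambda f,w)$. So
the function $e=-Dw+\lambda w+Z\in\cV$ satisfies
\[
\fb(f,e)=\fp(e^\Lambda f,z)-\dot\fb(f,w)-\fr(f,Z)
+O_K(M^{-1})\|f\|_\cV(\|w\|_\cV+\|Z\|_\cV).
\]
Therefore
\begin{equation}\label{e1}
\|e\|_\cV^2\lesssim A_2^2+\|Z\|_\cH^2+\fn,\qquad
A_3^2\lesssim A_1^2+A_2^2+\|e\|_\cV^2+\fn ,
\end{equation}
the second bound coming from the definition of $e$. Also, by \eqref{S} and \eqref{w},
\begin{equation}\label{e2}
\|Z\|_\cH^2\lesssim\fb(SZ,w)+\fn\lesssim A_2A_3+\fn .
\end{equation}

\textbf{Step 4: the commutator.} The definition of $e$ gives
\[
\fb(Dw,Dw)=\fb(\lambda w,Dw)+\fb(Z,Dw)-\fb(e,Dw).
\]
For the first term on the right, the symmetry of $\fb$ gives
\[
2\fb(\lambda w,Dw)=\dot\fb(\lambda w,w)-\fb(\lambda'w,w)+\fn .
\]
Since $\lambda'=K\lambda$ on the support of $z$, \eqref{w} shows that
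$\fb(\lambda'w,w)=K\fb(\lambda w,w)$. Hence
$\fb(\lambda w,Dw)\le-(cK-C)A_2^2+\fn$.

The second term equals $\dot\fb(Z,w)-\fa(e^\Lambda DZ,e^{-\Lambda}Z)$, and
$|\dot\fb(Z,w)|\lesssim A_2A_3+\fn$. Expanding the weights,
\[
\fa(e^\Lambda DZ,e^{-\Lambda}Z)=\tfrac12\dot\fa(Z,Z)
+\delta^2\iint\lambda\mathbb A\big(DZ\cdot Z_x-\p_xDZ\cdot Z-\lambda DZ\cdot Z\big).
\]
After an integration by parts in $x$, the integral term is at most
$C_K\delta\|DZ\|\,\|Z\|_\cH$. By \eqref{gain} this is of type $\fn$. Also
$|\dot\fa(Z,Z)|\lesssim\|Z\|_\cH^2$. For large $K$ we conclude that
\[
A_1^2+KA_2^2\lesssim A_2A_3+\|Z\|_\cH^2+\|e\|_\cV^2+\fn .
\]
Together with \eqref{e1} and \eqref{e2}, this gives
$A_1^2+A_3^2+KA_2^2\lesssim A_2A_3+A_2^2+\fn$. We fix $K$ so large that the first two
terms on the right are absorbed. Then we fix $M$ and $t$ so that the first part of $\fn$
is absorbed. Since $\|z\|_\cV\le C_KA_3$, the lemma follows. \qed

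\section{Proof of Lemma \ref{l:bvp}}\label{apC}
We are in Case I with $m=0$, and we work on $\Omega$ in the variables $(x,Y)$. Thus
$q\in H_0^2$, and $s$ satisfies the same boundary conditions as $\psi$. Now $O_1(f)$
consists of terms $c\nabla f$ with $c\in\cC_0$ and $\delta^{-1}cf$ with $c\in\cC_1$, and
$O_2(f)$ also contains terms $\delta c\nabla^2f$. Write $\cL(\phi,\psi)=(F,E)$. By
\eqref{I},
\begin{equation}\label{sx}
E=us_x-\kappa\ep\Delta\psi+\delta O_1(f),\qquad\text{so}\qquad
|s_x|\lesssim\delta|O_2(f)|+|E| .
\end{equation}
Let $\mathfrak d=\ep^{-p}\|(F,E)\|_{H^{-2}\times L^2}$, where $p$ may increase from line
to line.

\textbf{Step 1: a weighted energy estimate.} For a large constant $\lambda$, put
\[
t=x+\delta,\qquad w=e^{-\lambda x}/t,\qquad\rho=-w'=(\lambda+1/t)w,
\]
\[
\cD^2=\iint\rho|\nabla f|^2+\ep w|\nabla^2f|^2 .
\]
Note that $\ep\rho/w\le C_\lambda\delta$. Pair the equations with $\theta=wq$ and
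$\mu=-\dv(h\nabla\theta)-\hat k\theta_Y-w\Delta s$. The terms coupling $s_x$ and $\theta$
cancel, as in Subsection \ref{s:nf}. We obtain
\begin{multline}\label{en}
\iint\alpha\nabla q_x\cdot\nabla(wq)-\iint ws_x\Delta s+\ep\iint w\mathbb B\Delta f\cdot\Delta f\\
\lesssim\iint|O_2(f)|\big(w|O_1(f)|+\rho|q|+\delta\rho|q_x|+\delta|w''q|\big)
+C_\lambda\mathfrak d\,\cD .
\end{multline}

The first integral equals
\[
\frac12\iint\alpha\rho(q_Y^2+3q_x^2)-(\alpha\rho)_{xx}q^2-\alpha_xw|\nabla q|^2 .
\]
With $\tilde\alpha=\alpha e^{-\lambda x}$, we have
$(\alpha\rho)_{xx}=6\tilde\alpha t^{-4}+O_\lambda(t^{-3})$. Expanding
$\iint\tilde\alpha t^{-2}(q_x-\frac{3q}{2t})^2\ge0$ gives the Hardy inequality
\[
\iint\tilde\alpha t^{-2}q_x^2\ge\frac94\iint\tilde\alpha t^{-4}q^2-C_\lambda\iint t^{-3}q^2 .
\]
Since $3\cdot\frac94>6$, the first integral in \eqref{en} is at least
\[
c\iint\rho|\nabla q|^2-C\iint w|\nabla q|^2-C_\lambda\iint t^{-3}q^2 .
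\]

In the second term of \eqref{en} the boundary contributions are nonnegative, so this term
is at least $\frac12\iint\rho(s_Y^2-s_x^2)$. By \eqref{sx},
$\iint\rho s_x^2\le C_\lambda(\delta\cD^2+\mathfrak d^2)$.

For the third term, integration by parts gives
$\iint wf_{xx}\cdot f_{YY}=\iint w|f_{xY}|^2+\rho f_x\cdot f_{YY}$. So this term is at
least $c\ep\iint w|\nabla^2f|^2-C_\lambda\delta^{1/2}\cD^2$.

On the right of \eqref{en} we apply Young's inequality. We have
$\iint w|O_1(f)|^2\lesssim\iint w|\nabla f|^2$ uniformly in $\lambda$, by Hardy's
inequality in $Y$ and Poincar\'e's inequality in $x$ with the decreasing weight $w$.
Further,
\[
\rho^2/w\le C_\lambda t^{-3},\qquad\ep(w'')^2/w\le C_\lambda\delta t^{-4},\qquad
\iint t^{-4}q^2\le C_\lambda\cD^2 .
\]
Fix $\lambda$ so large that $\iint w|\nabla f|^2$ is absorbed. Then use
$t^{-3}\le\sigma t^{-4}+C_\sigma$ with $\sigma$ small, and take $\ep$ small. The result
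is
\begin{equation}\label{gard}
\cD\lesssim\|q\|+\mathfrak d .
\end{equation}

\textbf{Step 2: the bound for $\|q\|$.} For $Y\ge\ep^{1/4}$ the background differs from
the shear flow by $O(\delta)$ in $C^2$. For the shear flow, the linearized inertia and
Lorentz force tested with $\theta$ give
\[
\iint(\alpha_e\nabla q_x-h_e\nabla s_x)\cdot\nabla\theta+h_e's_x\theta_Y .
\]
So if $\theta\in H_0^2(\Omega)$ vanishes for $Y\le\ep^{1/4}$, the momentum equation and
\eqref{sx} give
\begin{equation}\label{lim}
\Big|\iint\alpha_e\nabla q\cdot\nabla\theta_x\Big|
\lesssim(\delta\cD+\mathfrak d)\|\theta\|_{H^2}.
\end{equation}

Let $T=-\alpha_e^{-1}\p_Y(\alpha_e\p_Y\,\cdot)$ with the Dirichlet condition. It is a
nonnegative self-adjoint operator on $L^2(\R_+,\alpha_edY)$. Let
$\Pi=\mathbf 1_{[0,R]}(T)$ and $\tilde q=\Pi q$, so that
$\|q-\tilde q\|\lesssim R^{-1/2}\cD$. Until the last line, constants may depend on $R$.

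Elements of the range of $\Pi$ are smooth in $Y$ and vanish at $Y=0$. Let
$\theta\in H_0^2(0,L;\operatorname{Ran}\Pi)$ have norm one, and let
$\chi=\chi_{\ep^{1/4}}$. Then $\|\chi\theta\|_{H^2}\lesssim\ep^{-1/8}$ and
$\|\nabla((1-\chi)\theta_x)\|\lesssim\ep^{1/8}$. Applying \eqref{lim} to $\chi\theta$, we
get
\[
\Big|\int_0^L(\tilde q_x,\theta_{xx}-T\theta)\,dx\Big|\lesssim e:=\ep^{1/8}\cD+\mathfrak d .
\]
The map $\theta\mapsto\theta_{xx}-T\theta$ is bounded below on this space, because $T$ is
bounded on the range of $\Pi$. The orthogonal complement of its image consists of the
solutions of $Z_{xx}=TZ$. Hence $\|\tilde q_x-Z\|\lesssim e$ for such a solution,
\[
Z(x)=\cosh(x\sqrt T)Z_0+T^{-1/2}\sinh(x\sqrt T)Z_1 .
\]

Now we use the singular weight. For $\ell=\ep^{1/8}$ it gives
$\|\tilde q_x\|_{L^2(x<\ell)}\lesssim\ell\cD$. Therefore
$\ell^{1/2}\|Z_0\|\lesssim\ell\cD+e$, that is,
$\|Z_0\|\lesssim\ep^{1/16}\cD+\mathfrak d$. Next, $\int_0^L\tilde q_x\,dx=0$, so
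$\|\int_0^LZ\,dx\|\lesssim e$. Since $T^{-1}(\cosh(L\sqrt T)-1)\ge L^2/2$, the same bound
follows for $Z_1$, and hence for $\tilde q$. Altogether
\[
\|q\|\le CR^{-1/2}\cD+C_R(\ep^{1/16}\cD+\mathfrak d).
\]
Choosing $R$ large and then $\ep$ small, we deduce from \eqref{gard} that
$\cD\lesssim\mathfrak d$. This proves the lemma. \qed

\end{document}
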